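\documentclass[11pt, letterpaper,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,hyperref}

\numberwithin{equation}{section}

\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Taylor coefficients of functions with prescribed range]{Geometric characterizations for the Taylor coefficients of functions with prescribed range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that all holomorphic functions from the unit disk into a plane domain have bounded Taylor coefficients if and only if the distance to the boundary of the domain has a superharmonic majorant. The coefficients always tend to zero if and only if this distance is majorized by a Green potential. This gives necessary and sufficient conditions in problems that go back to Littlewood and Hayman, and it extends results of Pommerenke and Fern\'andez to all domains. Both statements come from a two-sided estimate, with best possible constants, for the coefficients of the functions subordinate to an arbitrary holomorphic function. We also prove that the weighted Bergman numbers of a domain determine exactly the power growth of the coefficients.
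\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\D$ be the unit disk and let $m$ be normalized arc length on the unit circle $\T$. For a holomorphic function $f$ on $\D$, we write
\[
f(z)=\sum_{n=0}^\infty a_n(f)z^n,\qquad M_1(r,f)=\int_\T|f(r\zeta)|\,dm(\zeta).
\]
The Hardy space with exponent $p>0$ is denoted by $H^p$. For $\alpha>-1$, the weighted Bergman space $A^p_\alpha$ consists of the holomorphic functions for which $|f|^p(1-|z|^2)^\alpha$ is integrable with respect to area. If $\Omega$ is a plane domain, $\Hol(\D,\Omega)$ is the set of holomorphic functions on $\D$ with values in $\Omega$. We always assume that $\Omega$ omits at least two points, so that it has a universal covering map defined on $\D$.

A basic problem is to decide from the geometry of $\Omega$ how large the functions in $\Hol(\D,\Omega)$ can be. They all lie in $H^p$ exactly when $|w|^p$ has a harmonic majorant on $\Omega$, and the supremum of these $p$ is the Hardy number $h(\Omega)$ of Hansen \cite{Han}; see also \cite{Ess}. Karafyllia and Karamanlis \cite{KK} characterized the conformal mappings in $A^p_\alpha$ through the harmonic measure and the hyperbolic distance of their level sets, and they introduced the Bergman number. For multiply connected domains this number has been studied in \cite{BCZ}, \cite{BK} and \cite{CCR}. Hardy and Bergman spaces are preserved under subordination, so in all these questions it is enough to examine the universal covering map.

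One of the oldest forms of the problem concerns the Taylor coefficients and goes back to Littlewood \cite{Lit}. Here the covering map alone is not enough, because bounds for coefficients do not pass to subordinate functions (see \cite{Rog} and Section \ref{exa}). Hayman asked which conditions on the omitted values force $a_n(f)=O(1)$, how much of a straight line must be omitted for this purpose, and which conditions force $a_n(f)\to0$; see Problems 5.5--5.7 in \cite{HL}. For work on these questions we refer to \cite{Pom}, \cite{HW}, \cite{HPP} and \cite{Fer}.

For $w\in\Omega$, let
\[
\delta(w)=\delta_\Omega(w)=\operatorname{dist}(w,\partial\Omega).
\]
There are three classical reasons for the coefficients to be bounded: $\Omega$ lies in a half-plane, $\Hol(\D,\Omega)\subset H^1$, or $\delta$ is bounded. None of these conditions is necessary. The results closest to ours are due to Pommerenke \cite{Pom} (part (1) below) and Fern\'andez \cite{Fer} (part (2)). Capacity always means logarithmic capacity.

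\begin{thmA}
Let $\Omega$ be a domain.
\begin{enumerate}
\item If $\delta$ is bounded and $\C\setminus\Omega$ has positive capacity, then $a_n(f)\to0$ for every $f\in\Hol(\D,\Omega)$.
\item If $\C\setminus\Omega$ has zero capacity, then there is an $f\in\Hol(\D,\Omega)$ whose coefficients do not tend to zero. If in addition $\delta$ is unbounded, then there is one whose coefficients are unbounded.
\end{enumerate}
\end{thmA}

This leaves the domains that contain arbitrarily large disks and omit a set of positive capacity, and we know of no earlier necessary and sufficient condition for them. Our main result gives one for every domain. By a \emph{potential} on $\Omega$ we mean a nonnegative superharmonic function with no positive harmonic minorant. When $\C\setminus\Omega$ has positive capacity, these are the Green potentials of positive measures. For the potential theory used in this paper, see \cite{AG} and \cite{Ran}.

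\begin{theorem}\label{main}
Let $\Omega$ be a domain.
\begin{enumerate}
\item Every $f\in\Hol(\D,\Omega)$ has bounded Taylor coefficients if and only if $\delta$ has a superharmonic majorant on $\Omega$.
\item Every $f\in\Hol(\D,\Omega)$ satisfies $a_n(f)\to0$ if and only if $\delta$ is majorized by a potential on $\Omega$.
\end{enumerate}
\end{theorem}

In the three classical cases the majorant is, respectively, a linear function, a harmonic majorant of $|w|$ plus a constant, and a constant. If $\C\setminus\Omega$ has zero capacity, all positive superharmonic functions on $\Omega$ are constant, and we recover part (2) of Theorem A.

We deduce Theorem \ref{main} from a quantitative statement about subordination. Let $\cS$ be the set of holomorphic mappings $\varphi:\D\to\D$ with $\varphi(0)=0$. With the topology of locally uniform convergence, $\cS$ is a compact metrizable space. For a holomorphic function $F$ on $\D$ and $n\ge1$, we set
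\[
A_n(F)=\sup_{\varphi\in\cS}|a_n(F\circ\varphi)|.
\]
If $u\ge0$ is continuous on $\D$, we denote by $\widehat u$ the least superharmonic majorant of $u$, and by $u_*$ the greatest harmonic minorant of $\widehat u$. Both are taken to be identically $+\infty$ if $u$ has no superharmonic majorant. Otherwise both are finite everywhere (see Lemma \ref{envelope}).

\begin{theorem}\label{sub}
Let $F$ be holomorphic on $\D$ and let $u(z)=(1-|z|^2)|F'(z)|$.
\begin{enumerate}
\item We have
\[
\widehat u(0)\le\liminf_{n\to\infty}A_n(F)\le\sup_{n\ge1}A_n(F)\le\frac e2\,\widehat u(0),
\]
and the constants $1$ and $e/2$ are best possible.
\item For every $\varphi\in\cS$,
\[
\limsup_{n\to\infty}|a_n(F\circ\varphi)|\le\frac e2\,u_*(0),
\]
and for every $\varphi$ in a dense $G_\delta$ subset of $\cS$,
\[
\limsup_{n\to\infty}|a_n(F\circ\varphi)|\ge u_*(0).
\]
\end{enumerate}
\end{theorem}

In particular, when the condition in part (1) of Theorem \ref{main} fails, the typical function with values in $\Omega$ has unbounded coefficients.

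Theorem \ref{main} leads to tests in terms of harmonic measure. For $t>0$, let $\omega_t$ be the smallest nonnegative superharmonic function on $\Omega$ that is at least $1$ on the open set $\{\delta>t\}$. Thus $\omega_t(w)$ is the probability that Brownian motion started at $w$ reaches this set before it leaves $\Omega$. The first part of the next corollary contains part (1) of Theorem A.

\begin{corollary}\label{hm}
Suppose that $\C\setminus\Omega$ has positive capacity and let $w_0\in\Omega$.
\begin{enumerate}
\item If $\int_1^\infty\omega_t(w_0)\,dt<\infty$, then $a_n(f)\to0$ for every $f\in\Hol(\D,\Omega)$.
\item If every $f\in\Hol(\D,\Omega)$ has bounded coefficients, then $\omega_t(w_0)=O(1/t)$ as $t\to\infty$.
\end{enumerate}
\end{corollary}

For omitted sets lying on a line, we obtain the following answer to Hayman's question. Here $g_\Omega$ is the Green function of $\Omega$.

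\begin{corollary}\label{line}
Let $E\ne\R$ be a closed subset of $\R$ with at least two points and let $\Omega=\C\setminus E$. The following statements are equivalent.
\begin{enumerate}
\item Every holomorphic function on $\D$ that omits $E$ has bounded coefficients.
\item The function $|\im w|$ has a harmonic majorant on $\Omega$.
\item $E$ has positive capacity and $\displaystyle\int_{\R\setminus E}g_\Omega(x,i)\,dx<\infty$.
\end{enumerate}
\end{corollary}

The sets with property (2) are familiar in potential theory as Akhiezer--Levin sets. Benedicks \cite{Ben} gave a Wiener type test for them.

Next, we turn to unbounded coefficients. Cauchy's formula and Littlewood's subordination theorem \cite[Theorem 1.7]{Dur} give
\begin{equation}\label{litt}
A_n(F)\le e\,M_1(e^{-1/n},F).
\end{equation}
For a single function, the estimate of the coefficients by the means can be far from the truth. We show that, on the scale of powers, it is always sharp for the family of all subordinate functions.

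\begin{theorem}\label{power}
Let $F$ be holomorphic on $\D$.
\begin{enumerate}
\item Let $\gamma>0$. Then $a_n(F\circ\varphi)=O(n^\gamma)$ for every $\varphi\in\cS$ if and only if $M_1(r,F)=O((1-r)^{-\gamma})$.
\item Let $\alpha>-1$. Then $F\in A^1_\alpha$ if and only if $\sum_{n\ge1}n^{-\alpha-2}A_n(F)<\infty$.
\end{enumerate}
\end{theorem}

Following \cite{BCZ}, let $b_\alpha(\Omega)$ be the supremum of the $p>0$ for which $\Hol(\D,\Omega)\subset A^p_\alpha$, with $b_\alpha(\Omega)=0$ if there is no such $p$. We also set
\[
\gamma(\Omega)=\inf\{\gamma>0:\ a_n(f)=O(n^\gamma)\text{ for every }f\in\Hol(\D,\Omega)\},
\]
where $\inf\emptyset=\infty$. The weighted Bergman numbers determine this exponent.

\begin{corollary}\label{bergman}
For every domain $\Omega$,
\[
\gamma(\Omega)=\inf\{\alpha+1:\ \alpha>-1,\ b_\alpha(\Omega)>1\}.
\]
\end{corollary}

If $\Omega$ is simply connected, then $b_\alpha(\Omega)=(\alpha+2)h(\Omega)$ by \cite[Corollary 1.4 and (1.5)]{KK}, and the formula becomes $\gamma(\Omega)=\max\{0,1/h(\Omega)-1\}$. In the borderline case $h(\Omega)=1$, the size of the quantities studied in \cite{KK} does not decide whether the coefficients are bounded. In Section \ref{exa} we construct a conformal mapping with bounded coefficients for which all these quantities are comparable to those of the half-plane mapping, and which has a subordinate function with unbounded coefficients. A second example shows that the integral in Corollary \ref{hm} is sharp.

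Several ideas in the proofs are borrowed. Estimating $a_n(f)$ through $M_1(r,f')$ and the size of the disks in the range is a classical method; see \cite{Pom} and \cite{HW}. Lemmas \ref{glue} and \ref{envelope} are the one-dimensional case of the analytic disk construction of Poletsky \cite{Pol} and of Bu and Schachermayer \cite{BS}. We prove them because we need a localized version. A perturbation of high frequency, built from the Fej\'er kernel, was used by Carleson and Jones \cite{CJ} to produce large coefficients of univalent functions, and Lemma \ref{fejer} adapts their idea. The point of the present paper is that the disk construction and a perturbation of high frequency, applied one after the other, recover the whole superharmonic envelope of $(1-|z|^2)|F'(z)|$ from a single coefficient.

We do not characterize intermediate rates of growth such as $\log n$. Nor do we know the best upper constant in Theorem \ref{sub} when $F$ is a covering map. For the punctured disk we have $\max u=2/e$, so the value $1$ would imply the Krzy\.z conjecture. All the proofs are given in Section \ref{proofs}.

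\section{Proofs}\label{proofs}

\subsection{Proof of Theorem \ref{sub}}

Let $\cA$ be the set of continuous mappings $\varphi:\overline\D\to\D$ that are holomorphic in $\D$. By dilation, $\cA\cap\cS$ is dense in $\cS$. We need three lemmas. The first one attaches a family of analytic disks to the boundary of a given disk.

\begin{lemma}\label{glue}
Let $\varphi\in\cA$ and let $\Psi:\T\times\overline\D\to\D$ be continuous. Suppose that, for each $\zeta\in\T$, the function $\Psi(\zeta,\cdot)$ is holomorphic in $\D$ and $\Psi(\zeta,0)=\varphi(\zeta)$. Then there are $\varphi_n\in\cA$ such that $\varphi_n(0)=\varphi(0)$, $\varphi_n\to\varphi$ locally uniformly in $\D$, and
\begin{equation}\label{limit}
\lim_{n\to\infty}\int_\T H(\varphi_n(\zeta),\zeta^n)\,dm(\zeta)=\int_\T\int_\T H(\Psi(\zeta,\eta),\eta)\,dm(\eta)\,dm(\zeta)
\end{equation}
for every continuous function $H$ on $\D\times\T$.
\end{lemma}

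\begin{proof}
The Fourier series of $\Psi(\zeta,\eta)-\varphi(\zeta)$ on $\T^2$ contains only monomials $\zeta^j\eta^k$ with $k\ge1$. Let $P_n(\zeta,\eta)$ be its Fej\'er mean of degree $\lfloor n/2\rfloor$ in each variable. These means converge uniformly on $\T^2$. The function $P_n(z,z^n)$ is a polynomial in $z$ that vanishes at the origin to order at least $n/2$. Put
\[
\varphi_n(z)=\varphi(z)+P_n(z,z^n).
\]
Then
\begin{equation}\label{close}
\max_{\zeta\in\T}|\varphi_n(\zeta)-\Psi(\zeta,\zeta^n)|\to0.
\end{equation}
The range of $\Psi$ is a compact subset of $\D$, so the maximum principle gives $\varphi_n\in\cA$ for all large $n$. For the finitely many other $n$ we replace $\varphi_n$ by $\varphi$. By the Schwarz lemma, $|\varphi_n(z)-\varphi(z)|\le2|z|^{n/2}$.

For every continuous function $K$ on $\T^2$, we have
\[
\int_\T K(\zeta,\zeta^n)\,dm(\zeta)\to\int_\T\int_\T K\,dm\,dm,
\]
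since this is true for the monomials $\zeta^j\eta^k$. Taking $K(\zeta,\eta)=H(\Psi(\zeta,\eta),\eta)$ and using \eqref{close}, we obtain \eqref{limit}.
\end{proof}

\begin{lemma}\label{envelope}
Let $u\ge0$ be continuous on $\D$ and define
\[
v(z)=\sup\Big\{\int_\T u\circ\psi\,dm:\ \psi\in\cA,\ \psi(0)=z\Big\}.
\]
\begin{enumerate}
\item If $\varphi\in\cA$ and $c<\int_\T v\circ\varphi\,dm$, then there are $\varphi_n\in\cA$ such that $\varphi_n(0)=\varphi(0)$, $\varphi_n\to\varphi$ locally uniformly, and $\int_\T u\circ\varphi_n\,dm>c$ for all large $n$.
\item If $u$ has no superharmonic majorant, then $v\equiv+\infty$. Otherwise $v$ is finite everywhere and is the least superharmonic majorant of $u$. In both cases $v=\widehat u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Constant mappings show that $v\ge u$. If $\psi\in\cA$, then $\psi+a\in\cA$ for small $a\in\C$, and $\int_\T u(\psi+a)\,dm$ is continuous in $a$. Hence $v$ is lower semicontinuous.

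To prove (1), choose a continuous function $g$ on $\T$ with $g<v\circ\varphi$ and $\int_\T g\,dm>c$. Given $\zeta_0\in\T$, there is a $\psi\in\cA$ with $\psi(0)=\varphi(\zeta_0)$ and $\int_\T u\circ\psi\,dm>g(\zeta_0)$. For $\zeta$ near $\zeta_0$, the mappings $\psi_\zeta=\psi+\varphi(\zeta)-\varphi(\zeta_0)$ belong to $\cA$ and satisfy
\begin{equation}\label{family}
\psi_\zeta(0)=\varphi(\zeta),\qquad\int_\T u\circ\psi_\zeta\,dm>g(\zeta).
\end{equation}
By compactness, we can divide $\T$ into finitely many closed arcs $I_j$, each carrying a continuous family $\psi_{j,\zeta}\in\cA$ that satisfies \eqref{family}. Let $\chi:\T\to[0,1]$ be continuous, equal to $0$ at the endpoints of the arcs, and equal to $1$ on a set so large that $\int_{\{\chi=1\}}g\,dm>c$. Define
\[
\Psi(\zeta,\eta)=\psi_{j,\zeta}(\chi(\zeta)\eta),\qquad\zeta\in I_j.
\]
At a common endpoint of two arcs, both definitions give $\varphi(\zeta)$. Thus $\Psi$ satisfies the hypotheses of Lemma \ref{glue}. Since $u\ge0$,
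\[
\int_\T\int_\T u(\Psi(\zeta,\eta))\,dm(\eta)\,dm(\zeta)\ge\int_{\{\chi=1\}}g\,dm>c.
\]
Now (1) follows from \eqref{limit} with $H(z,\eta)=u(z)$.

By (1), $v(\varphi(0))\ge\int_\T v\circ\varphi\,dm$ for every $\varphi\in\cA$. Applying this to $\varphi(\zeta)=z+r\zeta$, we see that $v$ is either superharmonic or identically $+\infty$. In the first case $u$ has a superharmonic majorant.

Conversely, let $U$ be a superharmonic majorant of $u$. If $\psi\in\cA$ and $r<1$, then
\[
U(\psi(0))\ge\int_\T U(\psi(r\zeta))\,dm(\zeta)\ge\int_\T u(\psi(r\zeta))\,dm(\zeta).
\]
Letting $r\to1$, we get $v\le U$. So $v$ is the least superharmonic majorant. Finally, let $U_t$ be the Poisson modification of $U$ in the disk $|z|<t<1$. Then $U_t+\max_{|z|\le t}u$ is a superharmonic majorant of $u$ that is finite in this disk. Therefore $v$ is finite everywhere.
\end{proof}

\begin{lemma}\label{coef}
Let $F$ and $u$ be as in Theorem \ref{sub}. Let $\mathcal V$ be an open subset of $\cS$, let $\varphi\in\mathcal V\cap\cA$ and let $c<\int_\T\widehat u\circ\varphi\,dm$. Then, for every sufficiently large $n$, there is a $\psi_n\in\mathcal V$ with $|a_n(F\circ\psi_n)|>c$.
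\end{lemma}

\begin{proof}
By Lemma \ref{envelope}, there is a $\psi\in\mathcal V\cap\cA$ with $\int_\T u\circ\psi\,dm>c$. For $\epsilon>0$, set
\[
\theta(\zeta)=\frac{\overline{F'(\psi(\zeta))}}{|F'(\psi(\zeta))|+\epsilon},\qquad
\Psi(\zeta,\eta)=\frac{\psi(\zeta)+\theta(\zeta)\eta}{1+\overline{\psi(\zeta)}\,\theta(\zeta)\eta}.
\]
Since $\theta$ is continuous and $|\theta|<1$, Lemma \ref{glue} applies to $\psi$ and $\Psi$. It gives a sequence $\psi_n\to\psi$ in $\cS$, and so $\psi_n\in\mathcal V$ for large $n$. With $H(z,\eta)=F(z)\overline\eta$, the integral on the left of \eqref{limit} is $a_n(F\circ\psi_n)$. The inner integral on the right is the derivative of $F(\Psi(\zeta,\cdot))$ at the origin. Hence
\[
\lim_{n\to\infty}a_n(F\circ\psi_n)=\int_\T(1-|\psi|^2)\frac{|F'(\psi)|^2}{|F'(\psi)|+\epsilon}\,dm.
\]
As $\epsilon\to0$, the last integral tends to $\int_\T u\circ\psi\,dm$. It is therefore greater than $c$ if $\epsilon$ was chosen small enough.
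\end{proof}

We can now prove Theorem \ref{sub}.

\begin{proof}[Proof of Theorem \ref{sub}]
We begin with the lower bounds. L\'et $\varphi\equiv0$ and $\mathcal V=\cS$ in Lemma \ref{coef}. This gives $\liminf_nA_n(F)\ge\widehat u(0)$. Next, for $c<u_*(0)$ and $N\ge1$, consider the open set
\[
\mathcal O_{c,N}=\{\varphi\in\cS:\ |a_n(F\circ\varphi)|>c\text{ for some }n\ge N\}.
\]
For every $\varphi\in\cA\cap\cS$ we have
\[
\int_\T\widehat u\circ\varphi\,dm\ge\int_\T u_*\circ\varphi\,dm=u_*(0)>c,
\]
also when $u_*\equiv+\infty$. By Lemma \ref{coef}, $\mathcal O_{c,N}$ is dense in $\cS$. By Baire's theorem, the intersection of these sets over all $N$ and all rational $c<u_*(0)$ is a dense $G_\delta$ set. On it, $\limsup_n|a_n(F\circ\varphi)|\ge u_*(0)$.

For the upper bounds we may assume that $\widehat u$ is finite. Let $f=F\circ\varphi$ with $\varphi\in\cS$, and let $r_n=e^{-1/n}$. We have $n|a_n(f)|r_n^{n-1}\le M_1(r_n,f')$ and
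\[
nr_n^{n-1}(1-r_n^2)=\frac2e\,n\sinh\frac1n\ge\frac2e.
\]
It follows that
\begin{equation}\label{cauchy}
|a_n(f)|\le\frac e2(1-r_n^2)M_1(r_n,f').
\end{equation}
By the Schwarz--Pick lemma, $(1-|z|^2)|f'(z)|\le u(\varphi(z))\le\widehat u(\varphi(z))$. Since $\widehat u\circ\varphi$ is superharmonic, \eqref{cauchy} gives $|a_n(f)|\le\frac e2\widehat u(0)$.

Now fix $t\in(0,1)$ and let $U_t$ be the Poisson modification of $\widehat u$ in $|z|<t$. It is nonnegative and superharmonic, and it equals $\widehat u$ for $|z|>t$. Treating separately the points where $|\varphi(z)|\le t$ and those where $|\varphi(z)|>t$, we find that
\[
(1-|z|^2)|f'(z)|\le C_t(1-|z|^2)|\varphi'(z)|+U_t(\varphi(z)),
\]
where $C_t=\max_{|z|\le t}|F'(z)|$. Consequently,
\[
(1-r^2)M_1(r,f')\le C_t(1-r^2)M_1(r,\varphi')+U_t(0).
\]
Since $\sum_k|a_k(\varphi)|^2\le1$ and $kr^{k-1}(1-r)\le1$, dominated convergence shows that
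\[
(1-r)^2M_1(r,\varphi')^2\le\sum_{k\ge1}|a_k(\varphi)|^2\big(kr^{k-1}(1-r)\big)^2\to0\quad\text{as }r\to1.
\]
Thus \eqref{cauchy} yields $\limsup_n|a_n(f)|\le\frac e2U_t(0)$. As $t\to1$, the numbers $U_t(0)=\int_\T\widehat u(t\zeta)\,dm(\zeta)$ decrease to $u_*(0)$. This proves (2).

It remains to check the constants in (1). For $F(z)=z$, we have $\widehat u(0)=1$ and $A_n(F)=1$ for all $n$. For $F(z)=z^N$, we have $A_N(F)\ge1$, while
\[
\widehat u(0)\le\max u=\frac{2N}{N+1}\Big(\frac{N-1}{N+1}\Big)^{(N-1)/2},
\]
and the right-hand side tends to $2/e$ as $N\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

For a covering map $F$, the function $(1-|z|^2)|F'(z)|$ need not be comparable to $\delta(F(z))$. The next lemma shows that their superharmonic majorants are nevertheless the same, up to a constant factor. Its proof is a variant of the usual proof of Bloch's theorem.

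\begin{lemma}\label{bloch}
There is an absolute constant $C_0$ such that, if $U$ is a superharmonic majorant of $\delta$ on $\Omega$ and $f\in\Hol(\D,\Omega)$, then
\[
(1-|z|^2)|f'(z)|\le C_0\,U(f(z)),\qquad z\in\D.
\]
\end{lemma}

\begin{proof}
By composing with an automorphism of $\D$, we may assume that $z=0$. By dilation, we may also assume that $f$ is holomorphic near $\overline\D$. There is nothing to prove if $f'(0)=0$ or $U(f(0))=\infty$, so we exclude these cases.

Let $z_1\in\D$ be a point where $(1-|z|)^3|f'(z)|$ attains its maximum. Set $d=(1-|z_1|)/2$ and $L=|f'(z_1)|$. Then $|f'(0)|\le8d^3L$, and $|f'|\le8L$ on the disk $D(z_1,d)$ with center $z_1$ and radius $d$. By the Schwarz lemma,
\[
|f'(z)-f'(z_1)|\le\frac{9L|z-z_1|}{d}\le\frac L2\quad\text{for }|z-z_1|\le\frac d{18}.
\]
If $z\in D(z_1,d/36)$, it follows that $|f(\zeta)-f(z)|\ge Ld/72$ on the circle $|\zeta-z|=d/36$. By Rouch\'e's theorem, $\Omega$ contains the disk $D(f(z),Ld/72)$, and so $U(f(z))\ge Ld/72$. The function $U\circ f$ is positive and superharmonic, so its value at $0$ is at least its area mean over $\D$. Hence
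\[
U(f(0))\ge\Big(\frac d{36}\Big)^2\frac{Ld}{72}\ge\frac{|f'(0)|}{8\cdot72\cdot36^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $F$ be any universal covering map of $\D$ onto $\Omega$ and let $u(z)=(1-|z|^2)|F'(z)|$. The functions in $\Hol(\D,\Omega)$ with value $F(0)$ at the origin are exactly the functions $F\circ\varphi$, $\varphi\in\cS$. The Schwarz--Pick lemma, applied to a branch of $F^{-1}$ on the disk $D(F(z),\delta(F(z)))$, gives
\begin{equation}\label{lower}
\delta\circ F\le u.
\end{equation}
The function $u$ is invariant under the covering transformations. If it has a superharmonic majorant, then $\widehat u$ and $u_*$ are invariant as well, because they are uniquely determined by $u$. In that case
\[
\widehat u=V\circ F,\qquad u_*=W\circ F,
\]
where $V$ is superharmonic and $W\ge0$ is harmonic on $\Omega$.

Suppose that $\delta$ has a superharmonic majorant $U$. Given $f\in\Hol(\D,\Omega)$, choose $F$ with $F(0)=f(0)$. By Lemma \ref{bloch}, $u\le C_0\,U\circ F$. So $\widehat u$ is finite, and $f$ has bounded coefficients by Theorem \ref{sub}. Moreover, $W\le V\le C_0U$. If $U$ is a potential, this forces $W=0$, and Theorem \ref{sub} gives $a_n(f)\to0$.

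Conversely, suppose that every $f\in\Hol(\D,\Omega)$ has bounded coefficients. By part (2) of Theorem \ref{sub}, $u_*(0)<\infty$. Thus $V$ exists, and by \eqref{lower} it is a superharmonic majorant of $\delta$. If $a_n(f)\to0$ for every $f$, the same theorem gives $u_*(0)=0$. A positive harmonic minorant of $V$ would lift to a positive harmonic minorant of $\widehat u$, which is then impossible. Hence $V$ is a potential.
\end{proof}

\subsection{Proof of Corollary \ref{hm}}

If $U$ is a superharmonic majorant of $\delta$, then $\omega_t\le U/t$. The function $V$ in the preceding proof is such a majorant and is finite at $w_0$. This proves (2).

For (1), we first show that each $\omega_t$ is a potential. Let $\xi\in\C$ be a regular boundary point of $\Omega$. The disk $D=D(\xi,t)$ does not meet $\{\delta>t\}$. Consider the function that equals $1$ on $\Omega\setminus D$ and equals the harmonic measure of $\Omega\cap\partial D$ on $\Omega\cap D$. It is superharmonic on $\Omega$, it majorizes $\omega_t$, and it tends to $0$ at $\xi$. Since $\omega_t\le1$, a nonnegative harmonic minorant of $\omega_t$ is bounded and tends to $0$ at every finite regular boundary point. The irregular points form a polar set, while $\partial\Omega$ is not polar. By the extended maximum principle \cite[Theorem 3.6.9]{Ran}, the minorant vanishes.

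Now set
\[
U=\sum_{k=-\infty}^\infty2^{k+1}\omega_{2^k}.
\]
Since $\omega_t(w_0)$ decreases with $t$ and is at most $1$, the hypothesis gives $U(w_0)<\infty$. A sum of potentials that is finite at one point is a potential. If $2^k<\delta(w)\le2^{k+1}$, then $U(w)\ge2^{k+1}\ge\delta(w)$. The conclusion follows from Theorem \ref{main}.
\qed

\subsection{Proof of Corollary \ref{line}}

We have $|\im w|\le\delta(w)$, because $E\subset\R$. On the other hand, if $U$ is a superharmonic majorant of $|\im w|$ on $\Omega$ and $\rho<\delta(w)$, then
\[
U(w)\ge\int_\T|\im(w+\rho\zeta)|\,dm(\zeta)\ge\int_\T|\im(\rho\zeta)|\,dm(\zeta)=\frac{2\rho}\pi.
\]
Hence $\delta\le\frac\pi2U$. By Theorem \ref{main}, (1) holds if and only if $|\im w|$ has a superharmonic majorant. A subharmonic function with a superharmonic majorant also has a harmonic one, so (1) and (2) are equivalent.

If $E$ has zero capacity, positive harmonic functions on $\Omega$ are constant and (2) fails. Otherwise, by the Riesz decomposition theorem, $|\im w|$ has a harmonic majorant exactly when the Green potential of its Riesz measure is not identically infinite. This measure is a constant multiple of length on $\R\setminus E$. The point $i$ lies outside its support, so the condition holds exactly when the potential is finite at $i$. This is (3).
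\qed

\subsection{Proof of Theorem \ref{power}}

Both parts rest on the following lemma.

\begin{lemma}\label{fejer}
Let $B\in\cS$ be a Blaschke product of finite degree $d$ and let $0<r<1$. Suppose that
\[
\big|a_n\big(F\circ(rB+(1-r)G)\big)\big|\le C_n
\]
for all $n\ge1$ and all $G\in\cS$. Then
\[
M_1(r^{d+1},F')\le(1-r)\sum_{n=1}^\infty nC_nr^{n-1}.
\]
\end{lemma}

\begin{proof}
Let $\Phi=F'(rB)$, which is holomorphic near $\overline\D$. For $G\in\cS$, the function
\[
t\mapsto a_n\big(F\circ(rB+(1-r)tG)\big)
\]
is holomorphic and bounded by $C_n$ in $\D$. Its derivative at $0$ is $(1-r)a_n(\Phi G)$. By Cauchy's estimate,
\begin{equation}\label{linear}
(1-r)|a_n(\Phi G)|\le C_n.
\end{equation}

Let $\sigma_n$ be the Fej\'er operator on $\T$, which multiplies the $j$-th Fourier coefficient by $\max\{0,1-|j|/n\}$. If $g$ is measurable on $\T$ and $|g|\le1$, then $\zeta^n\sigma_ng(\zeta)$ extends to a polynomial $G\in\cS$, and
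\[
a_n(\Phi G)=\int_\T\Phi\,\sigma_ng\,dm=\int_\T g\,\sigma_n\Phi\,dm.
\]
Taking the supremum over $g$ in \eqref{linear}, we get $(1-r)\int_\T|\sigma_n\Phi|\,dm\le C_n$. A comparison of coefficients shows that
\[
\Phi(r\zeta)=(1-r)^2\sum_{n=1}^\infty nr^{n-1}\sigma_n\Phi(\zeta).
\]
Therefore $M_1(r,\Phi)\le(1-r)\sum_nnC_nr^{n-1}$.

To finish, it is enough to show that the subharmonic function $v(z)=|F'(rz)|$ satisfies
\begin{equation}\label{reverse}
\int_\T v(r^d\zeta)\,dm(\zeta)\le\int_\T v(B(r\zeta))\,dm(\zeta).
\end{equation}
In $\D$, the function $v$ is the sum of a harmonic function and the logarithmic potential of a finite positive measure on $\D$. For harmonic functions, equality holds in \eqref{reverse}. So we only need to prove \eqref{reverse} with $\log|z-w|$, $w\in\D$, in place of $v(z)$. The left-hand side is then $\max\{\log|w|,d\log r\}$. The right-hand side is at least $\log|w|$, by subharmonicity. Moreover, $B-w=(1-\overline wB)B_w$, where $B_w$ is a Blaschke product of degree $d$. On $|z|=r$, the mean of $\log|1-\overline wB|$ is $0$, and the mean of the logarithm of the modulus of each Blaschke factor is at least $\log r$. Thus the right-hand side is also at least $d\log r$.
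\end{proof}

\begin{proof}[Proof of Theorem \ref{power}]
In (1), the condition on $M_1(r,F)$ is sufficient by \eqref{litt}. For the converse, the closed sets
\[
\mathcal K_M=\{\varphi\in\cS:\ |a_n(F\circ\varphi)|\le Mn^\gamma\text{ for all }n\ge1\},\qquad M=1,2,\dots,
\]
cover $\cS$. By Baire's theorem, some $\mathcal K_M$ has an interior point. The finite Blaschke products vanishing at $0$ are dense in $\cS$, by Carath\'eodory's theorem \cite[Theorem I.2.1]{Gar} applied to $\varphi(z)/z$. So one of them, say $B$ of degree $d$, is an interior point of $\mathcal K_M$. For $G\in\cS$, the mapping $rB+(1-r)G$ belongs to $\cS$ and differs from $B$ by at most $2(1-r)$. Hence it lies in $\mathcal K_M$ for every $G\in\cS$, once $r$ is close enough to $1$. For such $r$, Lemma \ref{fejer} gives
\[
M_1(r^{d+1},F')\le M(1-r)\sum_{n=1}^\infty n^{1+\gamma}r^{n-1}\le\frac{C}{(1-r)^{1+\gamma}}.
\]
Thus $M_1(s,F')=O((1-s)^{-1-\gamma})$. Since
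\begin{equation}\label{integrate}
M_1(s,F)\le|F(0)|+\int_0^sM_1(t,F')\,dt
\end{equation}
and $\gamma>0$, we obtain $M_1(s,F)=O((1-s)^{-\gamma})$.

For (2), recall that $F\in A^1_\alpha$ if and only if $\int_0^1M_1(r,F)(1-r)^\alpha dr<\infty$. The integral of $(1-r)^\alpha$ over $[e^{-1/n},e^{-1/(n+1)}]$ is comparable to $n^{-\alpha-2}$, and $M_1(r,F)$ increases with $r$. So, by \eqref{litt}, the series converges when $F\in A^1_\alpha$. Conversely, Lemma \ref{fejer} with $B(z)=z$ and $C_n=A_n(F)$ gives
\begin{align*}
\int_0^1M_1(r^2,F')(1-r)^{\alpha+1}dr&\le\sum_{n=1}^\infty nA_n(F)\int_0^1r^{n-1}(1-r)^{\alpha+2}dr\\
&\le C\sum_{n=1}^\infty n^{-\alpha-2}A_n(F).
\end{align*}
If the series converges, then $F\in A^1_\alpha$ by \eqref{integrate} and Fubini's theorem.
\end{proof}

\subsection{Proof of Corollary \ref{bergman}}

If $b_\alpha(\Omega)>1$, then every $f\in\Hol(\D,\Omega)$ belongs to $A^1_\alpha$. Hence $M_1(r,f)=O((1-r)^{-\alpha-1})$ and $a_n(f)=O(n^{\alpha+1})$. This shows that $\gamma(\Omega)\le\alpha+1$.

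Conversely, let $\gamma>0$ be such that $a_n(f)=O(n^\gamma)$ for every $f\in\Hol(\D,\Omega)$, and fix one such function $f$. All the functions $f\circ\varphi$, $\varphi\in\cS$, take their values in $\Omega$, so Theorem \ref{power} gives $M_1(r,f)=O((1-r)^{-\gamma})$. The bound on the coefficients also gives $|f(z)|=O((1-|z|)^{-\gamma-1})$. Thus, for $\epsilon>0$,
\[
\int_\T|f(r\zeta)|^{1+\epsilon}dm(\zeta)=O\big((1-r)^{-\gamma-\epsilon(\gamma+1)}\big).
\]
It follows that $\Hol(\D,\Omega)\subset A^{1+\epsilon}_\alpha$ whenever $\alpha+1>\gamma+\epsilon(\gamma+1)$. Therefore $b_\alpha(\Omega)>1$ for every $\alpha$ with $\alpha+1>\gamma$, and the reverse inequality follows.
\qed

\section{Examples}\label{exa}

\subsection{A conformal mapping}

Let $P(z)=(1+z)/(1-z)$. We construct a conformal mapping $F$ on $\D$ with the following properties:
\begin{enumerate}
\item $|F|$ is comparable to $|P|$ on $\D$,
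\item $F$ has bounded Taylor coefficients,
\item some function subordinate to $F$ has unbounded Taylor coefficients.
\end{enumerate}
By (1), the set $\{|F|>r\}$ lies between $\{|P|>Cr\}$ and $\{|P|>r/C\}$ for some constant $C$. So the harmonic measures, the exponential of the hyperbolic distance and the area that appear in \cite{KK} have the same order for $F$ as for $P$. Nevertheless, all functions subordinate to $P$ have bounded coefficients.

\begin{proof}
On the half-plane $\mathbb H=\{\re\zeta>0\}$, the function $q(\zeta)=e^{-\pi/2}\zeta^i$ has modulus less than $1$. Set
\[
k(\zeta)=(1-q(\zeta))^{-1/2}=\sum_{j=0}^\infty c_jq(\zeta)^j,\qquad
K(\zeta)=\zeta\sum_{j=0}^\infty\frac{c_jq(\zeta)^j}{1+ij},
\]
where $c_j=4^{-j}\binom{2j}{j}=O(j^{-1/2})$. Then $K'=k$ and $|K(\zeta)|\le C|\zeta|$. Since $|\arg k|<\pi/4$ and $|k|>2^{-1/2}$, we have $\re k>1/2$. As $\mathbb H$ is convex, $K$ is injective. Moreover, $K(\zeta)/\zeta=\int_0^1k(t\zeta)\,dt$, and so $|K(\zeta)|\ge|\zeta|/2$. Thus $F=K\circ P$ is conformal and satisfies (1).

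A conformal mapping with $|F(z)|=O((1-|z|)^{-\beta})$, where $\beta>1/2$, satisfies $a_n(F)=O(n^{\beta-1})$; see \cite[Theorem 3.3]{Hay}. The case $\beta=1$ gives (2).

For $\zeta=P(z)$ we have $(1-|z|^2)|F'(z)|=2|k(\zeta)|\re\zeta$. By Theorem \ref{sub}, (3) will follow if we show that $|k(\zeta)|\re\zeta$ has no superharmonic majorant on $\mathbb H$. Suppose that it has one, and let $v$ be the least. With $\lambda=e^{2\pi}$ we have $k(\lambda\zeta)=k(\zeta)$, and therefore $v(\lambda\zeta)=\lambda v(\zeta)$. Let
\[
c=\inf_{\mathbb H}\frac{v(\zeta)}{\re\zeta},\qquad v_0(\zeta)=v(\zeta)-c\re\zeta.
\]
The function $v_0$ is nonnegative and superharmonic. If it does not vanish identically, the minimum principle gives an $\epsilon>0$ such that
\[
v_0(\zeta)\ge\epsilon\min\Big\{1,\log\Big|\frac{\zeta+1}{\zeta-1}\Big|\Big\}.
\]
Hence $v_0(\zeta)\ge\epsilon'\re\zeta$ for $1\le|\zeta|\le\lambda$ and some $\epsilon'>0$. By homogeneity this holds on all of $\mathbb H$, which contradicts the choice of $c$. So $v=c\re\zeta$ and $|k|\le c$. This is impossible, because $q(\zeta)\to1$ as $\zeta\to-i$.
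\end{proof}

\subsection{A family of multiply connected domains}

Let $a>0$ and $\psi(r)=\sqrt r\,(\log r)^{-a}$ for $r>e$. Consider the channel
\[
N=\big\{x+iy:\ x<-e,\ |y-2\sqrt{1-x}|<\psi(|x|)\big\},
\]
which lies in the upper half-plane. Let $\Omega_a$ be the domain obtained from $\C\setminus(-\infty,0]$ by removing all Gaussian integers outside $N$. Since the removed points form a polar set, each $\Omega_a$ has Hardy number $1/2$. We show that, for $w_0=1/2$,
\begin{enumerate}
\item $\omega_t(w_0)=O\big(t^{-1}(\log t)^{-a}\big)$ as $t\to\infty$,
\item if $a>1$, then $a_n(f)\to0$ for every $f\in\Hol(\D,\Omega_a)$,
\item if $a\le1$, then some $f\in\Hol(\D,\Omega_a)$ has unbounded coefficients.
\end{enumerate}
In particular, the convergence of the integral in Corollary \ref{hm} cannot be weakened to $\omega_t(w_0)=O(1/(t\log t))$, even if we only ask for bounded coefficients.

\begin{proof}
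Let $w\in\Omega_a$ and let $j$ be an integer nearest to $\re w$. The disk $D(w,\delta(w))$ meets the line $x=j$ in a segment of length at least $2\delta(w)-1$. All the Gaussian integers on this segment belong to $N$, and $N$ meets the line in a segment of length $2\psi(|j|)$ or not at all. Hence $\delta(w)\le C\psi(|w|)$ for large $|w|$. It follows that, for large $t$,
\[
\{\delta>t\}\subset\{|w|>r\},\qquad r=ct^2(\log t)^{2a},
\]
where $c>0$ is a small constant. The harmonic measure at $w_0$ of the circle $|w|=r$ in the slit disk $D(0,r)\setminus(-r,0]$ is $O(r^{-1/2})$. This gives (1), and (2) follows from Corollary \ref{hm}.

For $t>0$, the point $(1+it)^2=x+iy$ satisfies $x=1-t^2$ and $y=2\sqrt{1-x}$. If $t$ is large, $N$ contains the disk with this center and radius $\psi(|x|)/4$. Therefore
\[
\delta\big((1+it)^2\big)\ge\frac{c't}{(\log t)^a}
\]
for some $c'>0$ and all large $t$. Suppose that $U$ is a superharmonic majorant of $\delta$. Being positive, it extends superharmonically across the removed Gaussian integers. Then $U(\zeta^2)$ is a positive superharmonic function for $\re\zeta>0$. In the half-plane $\re\zeta>1$ it majorizes the Poisson integral of its values on the line $\re\zeta=1$. This Poisson integral must converge, and so
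\[
\int^\infty\frac{dt}{t(\log t)^a}<\infty.
\]
Thus there is no majorant when $a\le1$, and (3) follows from Theorem \ref{main}.
\end{proof}

\end{document}
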